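\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sn}{\mathcal{S}_n}

\begin{document}

\title[H\"older continuity for families of GMC measures]{A short proof of H\"older continuity for parameterized families of Gaussian multiplicative chaos measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falconer and Jin proved that, for small $\gamma$, the total masses of the Gaussian multiplicative chaos measures of a H\"older family of planar measures depend H\"older continuously on the parameter. We give a short proof, valid for a larger range of $\gamma$. It follows the square roots of the approximating masses, whose increments reduce by convexity to sums of independent random variables. As an application, for $\gamma<2-\sqrt2$ the orthogonal projections of the Liouville quantum gravity measure almost surely have H\"older densities in all directions. The earlier bound was $\gamma<0.2847\ldots$.
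\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

By Marstrand's theorem \cite{Mar54}, a planar measure of dimension greater than one projects to an absolutely continuous measure in almost every direction. Random measures often have no exceptional directions. Peres and Rams \cite{PR16} showed this for fractal percolation, building on a method of Falconer and Grimmett \cite{FG92}. Shmerkin and Suomala \cite{SS18} then proved a general principle for spatially independent martingales: their integrals against a suitable family of measures, such as length measures on lines, converge to a H\"older function of the parameter.

Gaussian multiplicative chaos (GMC), introduced by Kahane \cite{Kah85}, lies outside that framework when it is built from circle averages of the Gaussian free field as in \cite{DS11}. The approximating densities do not form a martingale, and their successive ratios are unbounded. The main theorem of Falconer and Jin \cite[Theorem 2.7]{FJ19} shows that the principle nevertheless holds when the chaos parameter $\gamma$ is small. Their proof decomposes the field on dyadic squares, applies the von Bahr--Esseen and Rosenthal inequalities, and combines two moment estimates by a Kolmogorov-type induction in both scale and parameter. We know of no other proof. The Fourier decay that they deduced from it has since been studied by other methods, see \cite{LQT25,OV26}.

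The aim of this paper is to prove their theorem more simply. Let $Y_n$ be the mass of the $n$th approximation to the chaos of a measure $\sigma$. We estimate
\[
\big(\sqrt{Y_{n+1}}-\sqrt{Y_n}\big)^2 .
\]
This is a convex function of $\sigma$, so we may replace $\sigma$ by one atom in each dyadic square. At separated atoms the increments of the field are independent Gaussians. It follows that the quantity above is at most the largest weight of a square, times a random variable all of whose moments are bounded. A union bound over a very fine net of parameters then costs almost nothing, and no induction is needed. The resulting Theorem \ref{main} has a weaker condition on $\gamma$ than the original, and it gives the range for projections that was anticipated in \cite{FJ19}.

Several ingredients are borrowed. The plan of combining concentration on a fine net with a crude continuity estimate is that of \cite{PR16,SS18}, where the increments are also bounded in terms of the current mass. Sorting squares into separated classes, and the moment exponent in Lemma \ref{weights}, come from \cite{FJ19}. The facts about circle averages in Lemmas \ref{cov} and \ref{modulus} are standard \cite{BP,DS11,HMP10}, and we include their short proofs. What we add is the convexity argument of Proposition \ref{key} and the counting bound \eqref{count}.

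\subsection{Gaussian free fields}

Let $D\subset\mathbb{R}^2$ be a bounded simply connected domain and put $r(x)=\mathrm{dist}(x,\mathbb{R}^2\setminus D)$. Let $G_D$ be the Green function, normalized so that $G_D(x,y)+\log|x-y|$ is harmonic in each variable on $D$, and set to zero when either point is outside $D$. The {\it Gaussian free field} (GFF) is the centered Gaussian process $\Gamma$, indexed by signed measures of finite energy, with
\[
\E\,\Gamma(\rho)\Gamma(\rho')=\iint G_D(x,y)\,\rho(dx)\rho'(dy).
\]

We need two classical bounds. The first is
\begin{equation}\label{koebe}
G_D(x,y)\le\log\Big(2+\frac{4r(x)}{|x-y|}\Big).
\end{equation}
Indeed, if $f$ maps the unit disc conformally onto $D$ with $f(0)=x$ and $f(w)=y$, then $G_D(x,y)=\log(1/|w|)$, and Koebe's theorems \cite[Section 1.3]{Po92} give $|x-y|\le 4r(x)|w|/(1-|w|)^2$. The second, for compactly supported $\rho$ of total mass zero, is
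\begin{equation}\label{energy}
\mathrm{Var}\,\Gamma(\rho)\le\iint\log\frac1{|x-y|}\,\rho(dx)\rho(dy).
\end{equation}
This holds because Green energy increases with the domain, by the Dirichlet principle, and $G_{B(0,M)}(x,y)=\log(M/|x-y|)+o(1)$ on compact sets as $M\to\infty$.

\subsection{Circle averages and GMC measures}

Let $\rho_{x,\epsilon}$ be the uniform probability measure on the circle with center $x$ and radius $\epsilon$. Fix $\gamma>0$, and for $n\ge1$ write
\[
h_n(x)=\Gamma(\rho_{x,2^{-n}}),\qquad W_n(x)=2^{-n\gamma^2/2}\e^{\gamma h_n(x)},\qquad D_n=\{x:r(x)>2^{-n}\}.
\]
We always take continuous versions. Thus the field counts as zero on any part of a circle outside $D$. In \cite{FJ19} the part inside $D$ is instead rescaled to have mass one; we treat that convention in Section \ref{convention}.

The {\it GMC measure} of a finite measure $\sigma$ is the almost sure weak limit of $W_n\,d\sigma$, when it exists. For Lebesgue measure $\mu$ on $D$ and $\gamma<2$, it is the {\it Liouville quantum gravity} (LQG) measure $\widetilde\mu$ of \cite{DS11}.

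Throughout, $C$ denotes a deterministic constant and $K$ an almost surely finite random constant. Both may change from line to line, and neither depends on $n$, on points of the plane, or on the parameters $s,t$ below. The next lemma contains everything that we use about the field.

\begin{lemma}\label{cov}
For all $n\ge1$ and $x,y\in\mathbb{R}^2$ the following hold.
\begin{itemize}
\item[(i)] $\mathrm{Var}\,h_n(x)\le\log(1+2^nr(x))+C$.
\item[(ii)] $\E|h_n(x)-h_n(y)|^2\le C2^n|x-y|$.
\item[(iii)] If $x_1,\dots,x_l\in D_n$ are at mutual distances at least $2^{1-n}$, then the increments $h_{n+1}(x_i)-h_n(x_i)$ are independent $N(0,\log2)$ variables, jointly independent of $(h_n(x_i))_{i\le l}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\epsilon=2^{-n}$ and recall that $\int\log|z-w|\,\rho_{x,\epsilon}(dw)=\log\max\{|z-x|,\epsilon\}$.

For $z,w$ on the circle, \eqref{koebe} gives $G_D(z,w)\le\log\big(8(\epsilon+r(x))/|z-w|\big)$, and integrating gives (i). By \eqref{energy}, the left side of (ii) is at most
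\[
2\int\log\max\{|z-x|/\epsilon,1\}\,\rho_{y,\epsilon}(dz)\le 2|x-y|/\epsilon .
\]
For (iii), the mean value property gives, for $x\in D_n$,
\[
\int G_D(z,w)\,(\rho_{x,\epsilon/2}-\rho_{x,\epsilon})(dw)=\log\frac{\max\{|z-x|,\epsilon\}}{\max\{|z-x|,\epsilon/2\}} .
\]
This equals $\log2$ when $|z-x|=\epsilon/2$ and vanishes when $|z-x|\ge\epsilon$. So the increment at $x_i$ has variance $\log 2$, and it is uncorrelated with every $h_n(x_j)$ and with $h_{n+1}(x_j)$ for $j\ne i$. All these variables are jointly Gaussian.
\end{proof}

\section{Main results}

\subsection{Parameterized families of measures}

Fix a compact set $X\subset\mathbb{R}^2$ containing $D$; in \cite{FJ19}, $X=\overline D$. Let $(\T,d)$ be a compact metric space and $\nu$ a finite measure on a measurable space $E$. For each $t\in\T$ we are given a measurable set $I_t\subset E$ and a measurable map $f_t:I_t\to X$, and we put $\nu_t=\nu\circ f_t^{-1}$. We assume the following, with all constants positive.
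\begin{itemize}
\item[(A1)] $\nu_t(B(x,\epsilon))\le C_1\epsilon^{\alpha_1}$ for all $t\in\T$, $x\in\mathbb{R}^2$ and $\epsilon>0$.
\item[(A2)] If $d(s,t)\le r_2$, then $|f_s-f_t|\le C_2d(s,t)^{\alpha_2}$ on $I_s\cap I_t$, and $\nu(I_s\Delta I_t)\le C_2d(s,t)^{\alpha_2'}$.
\item[(A3)] For $0<\epsilon\le1$, $\T$ can be covered by $C_3\epsilon^{-k}$ sets of diameter at most $\epsilon$.
\end{itemize}
Conditions (A1) and (A2) are those used in \cite{FJ19}. Condition (A3) follows from the assumption made there that $\T$ is bi-Lipschitz equivalent to a convex subset of $[0,1]^k$. Define
\[
Y_{t,n}=\int W_n\,d\nu_t,\qquad m(\alpha,\gamma)=\frac12\Big(\frac\alpha\gamma-\frac\gamma2\Big)^2,\qquad \kappa=\min\Big\{\frac{k}{\alpha_2},\,2-\alpha_1\Big\}.
\]
It makes no difference to the limit whether we integrate over $X$ or only over $D$, by \eqref{layerW} below.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A3)}. If $\alpha_1>\gamma^2/2$ and
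\begin{equation}\label{cond}
\kappa<m(\alpha_1,\gamma),
\end{equation}
then there is $\beta>0$ such that, almost surely, the functions $t\mapsto Y_{t,n}$ converge uniformly on $\T$ to a $\beta$-H\"older continuous function $t\mapsto Y_t$.
\end{theorem}

\begin{remark}
With $\lambda=\min\{\alpha_2,2\alpha_2'\}$, Theorem 2.7 of \cite{FJ19} assumes $\alpha_1>\gamma^2/2$, $k\ge\lambda/2$ and
\[
\frac{4k^2-\lambda k}{\lambda^2}\gamma^2+\frac{2k}{\lambda^2}\gamma\sqrt{4k^2\gamma^2+2k(1-\gamma^2)\lambda}+\frac k\lambda<m(\alpha_1,\gamma).
\]
The first two terms are non-negative and $k/\lambda\ge k/\alpha_2\ge\kappa$, so these hypotheses imply \eqref{cond}. That theorem also imposes a regularity condition (A0) on $\partial D$, which Theorem \ref{main} does not need.
\end{remark}

\subsection{Absolute continuity of projections}

Let $\pi_\theta$ denote orthogonal projection along the direction $\theta$.

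\begin{corollary}\label{proj}
Let $0<\gamma<2-\sqrt2$ and let $\widetilde\mu$ be the LQG measure on a bounded simply connected domain. There is $\beta>0$ such that, almost surely, $\pi_\theta\widetilde\mu$ has a $\beta$-H\"older continuous density for every $\theta\in[0,\pi)$.
\end{corollary}

In \cite[Theorem 2.5]{FJ19} this is proved for $\gamma<0.2847\ldots$ and convex domains with positively curved $C^2$ boundary. It is also pointed out there that continuous densities are impossible for $\gamma>2-\sqrt2$, since $\widetilde\mu$ then has points of local dimension less than one.

\subsection{Quantum length of planar curves}

The next result was obtained in \cite[Theorem 2.9]{FJ19} for $\gamma<(\sqrt{6\alpha+1}-1)/3$.

\begin{corollary}\label{length}
Let $f:[0,T]\to D$ be measurable, and let $\nu_t$ be the image under $f$ of Lebesgue measure on $[0,t]$. Suppose that $\nu_T(B(x,\epsilon))\le C\epsilon^\alpha$ for all $x$ and $\epsilon$, and that $0<\gamma<\sqrt{2\alpha}$. Then, almost surely, the total mass of the GMC measure of $\nu_t$ is H\"older continuous in $t$.
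\end{corollary}

\section{Proof of Theorem \ref{main}}

Let $\Sn$ be the partition of $X$ by half-open dyadic squares of side $2^{-n}$. It has at most $C4^n$ cells, and we fix a point $c_S$ in each cell $S$. By Markov's inequality and the Borel--Cantelli lemma, non-negative random variables $A_n$ satisfy
\begin{equation}\label{BC}
\E A_n\le C2^{an}\ \text{ for all } n\quad\Longrightarrow\quad A_n\le2^{an+o(n)}\ \text{ almost surely}.
\end{equation}
Terms $o(n)$ may be random, but they are uniform in all other variables. By Lemma \ref{cov}(i), for each $p\ge1$,
\begin{equation}\label{mom}
\E\,W_n(x)^p\le C2^{np(p-1)\gamma^2/2},\qquad x\in X .
\end{equation}

\subsection{Estimates at a single scale}

\begin{lemma}\label{modulus}
Almost surely, for all $j\ge n\ge1$ and $x,y\in X$,
\begin{align}
|h_n(x)-h_n(y)|&\le K\sqrt j\,2^{(n-j)/2}&&\text{if }|x-y|\le2^{1-j},\label{mod}\\
|h_n(x)|&\le K\sqrt n&&\text{if }r(x)\le2^{1-n}.\label{layer}
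\end{align}
\end{lemma}

\begin{proof}
Take nested sets $N_j\subset X$ such that $N_j$ is $2^{-j}$-dense and has at most $C4^j$ points. There are at most $Cj16^j$ triples $(n,x,y)$ with $n\le j$ and $x,y\in N_j$. By Lemma \ref{cov}(ii), the Gaussian tail bound and Borel--Cantelli,
\[
|h_n(x)-h_n(y)|\le K(j2^n|x-y|)^{1/2}
\]
for all $j$ and all such triples. For general $x,y$, approximate each by points of $N_j,N_{j+1},\dots$ and sum these bounds to get \eqref{mod}.

If $S\in\Sn$ meets $\{r\le2^{1-n}\}$, then $h_n(c_S)$ has bounded variance by Lemma \ref{cov}(i). There are at most $C4^n$ such cells, so in the same way $|h_n(c_S)|\le K\sqrt n$ for all of them. Now \eqref{mod} with $j=n$ gives \eqref{layer}.
\end{proof}

In particular,
\begin{align}
\sup_SW_n&\le2^{o(n)}W_n(c_S)&&\text{for }S\in\Sn,\label{osc}\\
W_n+W_{n+1}&\le2^{-n\gamma^2/2+o(n)}&&\text{on }X\setminus D_n.\label{layerW}
\end{align}

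A very crude continuity estimate in $t$ will suffice.

\begin{lemma}\label{crude}
Let $b=\min\{\alpha_2/4,\alpha_2'\}$. Almost surely, for all $n\ge1$ and $s,t\in\T$,
\[
|Y_{s,n}-Y_{t,n}|\le K2^{4n}d(s,t)^b .
\]
\end{lemma}

\begin{proof}
Since $\E\sum_SW_n(c_S)\le C4^n$, \eqref{BC} and \eqref{osc} give $\sup_XW_n\le K2^{3n}$. Hence
\[
|W_n(x)-W_n(y)|\le K2^{4n}|x-y|^{1/4},\qquad x,y\in X .
\]
This is immediate if $|x-y|>2^{1-n}$, and otherwise it follows from \eqref{mod} with $2^{-j}<|x-y|\le2^{1-j}$. Finally,
\[
|Y_{s,n}-Y_{t,n}|\le\int_{I_s\cap I_t}|W_n\circ f_s-W_n\circ f_t|\,d\nu+\nu(I_s\Delta I_t)\sup_XW_n .
\]
Apply (A2) if $d(s,t)\le r_2$, and the bound on $\sup_XW_n$ if not.
\end{proof}

Condition \eqref{cond} is used only to show that no cell carries much weight.

\begin{lemma}\label{weights}
Let $v_S=\sup_t\nu_t(S)$ and $\Lambda_n=\max_{S\in\Sn}\big(v_S\sup_SW_n\big)$. There is $\eta>0$ such that $\Lambda_n\le2^{-\eta n+o(n)}$ almost surely.
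\end{lemma}

\begin{proof}
By (A1), $v_S\le C2^{-n\alpha_1}$. We claim that
\begin{equation}\label{count}
\sum_{S\in\Sn}v_S\le C2^{n\kappa}.
\end{equation}
Counting cells gives the bound $C2^{n(2-\alpha_1)}$. For the other bound, cover $\T$ by $C2^{nk/\alpha_2}$ sets $U$ of diameter at most $\min\{r_2,2^{-n/\alpha_2}\}$. Fix $U$, and choose any $t_S\in U$ for each cell $S$. Then
\[
\sum_S\nu_{t_S}(S)=\int_E\#\{S:u\in I_{t_S},\ f_{t_S}(u)\in S\}\,\nu(du)\le C,
\]
because by (A2) the points $f_{t_S}(u)$ lie within $C_22^{-n}$ of each other. So $\sum_S\sup_{t\in U}\nu_t(S)\le C$, and summing over $U$ proves \eqref{count}.

Take $p=\alpha_1/\gamma^2+1/2$. Then $p>1$ and $(p-1)(\alpha_1-p\gamma^2/2)=m(\alpha_1,\gamma)$. By \eqref{mom} and \eqref{count},
\[
\E\sum_S\big(v_SW_n(c_S)\big)^p\le C2^{n\kappa}\,2^{-n\alpha_1(p-1)}\,2^{np(p-1)\gamma^2/2}=C2^{-n(m(\alpha_1,\gamma)-\kappa)} .
\]
The lemma follows from \eqref{BC} and \eqref{osc}, with $\eta=(m(\alpha_1,\gamma)-\kappa)/p$.
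\end{proof}

\subsection{Increments of the square root}

For a finite measure $\sigma$ on $X$ put
\[
H_n(\sigma)=\bigg(\Big(\int W_{n+1}\,d\sigma\Big)^{1/2}-\Big(\int W_n\,d\sigma\Big)^{1/2}\bigg)^2 .
\]
The function $(\sqrt y-\sqrt z)^2=y+z-2\sqrt{yz}$ is convex and homogeneous of degree one on $[0,\infty)^2$. Hence $H_n$ is convex and subadditive in $\sigma$.

\begin{proposition}\label{key}
Let $\sigma$ be a deterministic finite measure on $D_n$. There is a random variable $R\ge0$ such that
\[
H_n(\sigma)\le R\,\max_{S\in\Sn}\big(\sigma(S)\sup_SW_n\big)
\]
and $\E R^q\le C_q$ for every integer $q\ge1$, where $C_q$ depends only on $q$ and $\gamma$.
\end{proposition}

\begin{proof}
Sort the dyadic squares into nine classes according to their integer coordinates modulo $3$. Distinct squares in a class are at distance at least $2^{1-n}$. By subadditivity we may assume that $\sigma$ is non-zero and is carried by one class. We consider only cells with $\sigma(S)>0$.

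Suppose first that $\sigma=\sum_S\sigma(S)\delta_{x_S}$ with $x_S\in S\cap D_n$. Put
\[
w_S=\sigma(S)W_n(x_S),\qquad Z_S=\frac{W_{n+1}(x_S)}{W_n(x_S)}-1 .
\]
By Lemma \ref{cov}(iii), the $Z_S$ are independent of each other and of the weights $(w_S)$. Each has the law of $2^{-\gamma^2/2}\e^{\gamma\xi}-1$ with $\xi\sim N(0,\log2)$, so it has mean zero and finite moments of all orders. Since $(\sqrt y-\sqrt z)^2\le(y-z)^2/z$,
\[
H_n(\sigma)\le\frac{(\sum w_SZ_S)^2}{\sum w_S}\le\big(\max_Sw_S\big)\Big(\sum_Sa_SZ_S\Big)^2,
\qquad a_S=\frac{w_S}{(\sum_{S'} w_{S'}^2)^{1/2}} .
\]
Take $R=(\sum a_SZ_S)^2$. Condition on the weights and expand the $2q$th power of the sum. Terms in which some index occurs exactly once have mean zero. Group the other terms by the partition of the $2q$ factors into blocks of equal indices. Each partition contributes a bounded amount, because $\sum_Sa_S^j\le1$ for $j\ge2$. Thus $\E R^q\le C_q$.

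For general $\sigma$, let $P$ be the product of the probability measures $\sigma|_S/\sigma(S)$. For $\mathbf{x}=(x_S)$ let $\sigma_{\mathbf{x}}=\sum_S\sigma(S)\delta_{x_S}$, and let $R_{\mathbf{x}}$ be the variable just constructed for $\sigma_{\mathbf{x}}$. Then $\sigma=\int\sigma_{\mathbf{x}}\,P(d\mathbf{x})$, so Jensen's inequality gives
\[
H_n(\sigma)\le\int H_n(\sigma_{\mathbf{x}})\,P(d\mathbf{x})\le\max_S\big(\sigma(S)\sup_SW_n\big)\int R_{\mathbf{x}}\,P(d\mathbf{x}).
\]
Take $R=\int R_{\mathbf{x}}\,P(d\mathbf{x})$. By Jensen's inequality again, $\E R^q\le\int\E R_{\mathbf{x}}^q\,P(d\mathbf{x})\le C_q$.
\end{proof}

\subsection{Completion of the proof}

By (A3) there is a $2^{-5n/b}$-dense set $\T_n\subset\T$ with at most $C2^{5kn/b}$ points. For $t\in\T_n$, let $R_{t,n}$ be given by Proposition \ref{key} for the measure $\nu_t|_{D_n}$. Applying \eqref{BC} to $\sum_{t\in\T_n}R_{t,n}^q$, with $q$ arbitrarily large, shows that $\max_{t\in\T_n}R_{t,n}\le2^{o(n)}$ almost surely.

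Fix $\tau>0$ with $2\tau<\min\{\eta,\gamma^2/2,1\}$. By subadditivity, Lemma \ref{weights} and \eqref{layerW},
\[
H_n(\nu_t)\le R_{t,n}\Lambda_n+\int_{X\setminus D_n}(W_n+W_{n+1})\,d\nu_t\le K2^{-2\tau n},\qquad t\in\T_n .
\]
By Lemma \ref{crude}, moving any $t\in\T$ to a nearest point of $\T_n$ changes $Y_{t,n}$ and $Y_{t,n+1}$ by at most $K2^{-n}$, and so changes their square roots by at most $K2^{-n/2}$. Therefore
\[
\sup_{t\in\T}\big|\sqrt{Y_{t,n+1}}-\sqrt{Y_{t,n}}\big|\le K2^{-\tau n}.
\]
As $Y_{t,1}$ is bounded in $t$, the square roots are uniformly bounded and converge uniformly at a geometric rate. So $Y_{t,n}$ has a limit $Y_t$ with $\sup_t|Y_t-Y_{t,n}|\le K2^{-\tau n}$. Using Lemma \ref{crude} once more,
\[
|Y_s-Y_t|\le K\big(2^{-\tau n}+2^{4n}d(s,t)^b\big)\qquad\text{for all }n\ge1 .
\]
Choosing $2^{-n}$ comparable to $d(s,t)^{b/(4+\tau)}$ proves the theorem with $\beta=b\tau/(4+\tau)$. \qed

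\begin{remark}\label{weak}
If $\phi:X\to[0,1]$ is Lipschitz, the same proof applies to the measures $\phi\,d\nu_t$, since they are dominated by $\nu_t$ and still satisfy Lemma \ref{crude}. Take countably many such $\phi$, including $\phi=1$, with dense linear span in the continuous functions on $X$. It follows that, almost surely, $W_n\,d\nu_t$ converges weakly on $X$ for all $t$ at once, and that the limit has total mass $Y_t$.
\end{remark}

\subsection{Circles that cross the boundary}\label{convention}

The averages used in \cite{FJ19} are $\widehat h_n(x)=h_n(x)/\ell_n(x)$, where $\ell_n(x)=\rho_{x,2^{-n}}(D)$. They agree with $h_n$ on $D_n$. The argument of \cite{FJ19} starts from the increment bound of Lemma \ref{cov}(ii) for $\widehat h_n$, which is quoted from \cite{HMP10} (see \cite[proof of Lemma 3.1 and Proposition 3.8]{FJ19}). Their condition (A0) includes the requirement that, for large $n$, each $x\in D$ is within $2^{1-n}$ of the center of a disc of radius $2^{-n}$ contained in $D$.

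With these same inputs, our proof applies unchanged to $\widehat h_n$ on $X=\overline D$, because it uses only Lemma \ref{cov}. Part (iii) is unaffected, and so is part (i) on $D_n$. For $x\in D\setminus D_n$ and large $n$, (A0) provides $y\in D_n$ with $|x-y|\le2^{2-n}$. Then (i) at $y$, together with (ii), shows that $\widehat h_n(x)$ has bounded variance, which is (i) at $x$. Both bounds extend to $\overline D$ by continuity.

Like \cite{FJ19}, we do not derive the quoted bound for $\widehat h_n$ from (A0). It can be dispensed with whenever $\ell_n\ge c>0$ on $D$ for large $n$, which holds for all convex domains and all Lipschitz domains. In that case \eqref{layer} gives $|\widehat h_n|\le K\sqrt n$ on $D\setminus D_n$. The masses in the two conventions then differ by at most $2^{-n\gamma^2/2+o(n)}$, uniformly in $t$, and so have the same uniform limit.

\section{Applications of the main theorem: proofs}

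\begin{proof}[Proof of Corollary \ref{proj}]
Choose $M$ with $D\subset B(0,M)$, and let $X=\overline{B(0,2M)}$. Take $\T=[0,\pi]\times[-M,M]$, let $\nu$ be Lebesgue measure on $E=[-M,M]$, and put $I_t=E$ for all $t$. In complex notation, set
\[
f_{(\theta,u)}(v)=(v+{\rm i}u)\e^{{\rm i}\theta}.
\]
Then (A1)--(A3) hold with $\alpha_1=\alpha_2=\alpha_2'=1$ and $k=2$, so $\kappa=1$. For $\gamma<2-\sqrt2$ we have $1/\gamma-\gamma/2>\sqrt2$, which gives \eqref{cond}.

By Fubini's theorem, the projection of $W_n\,d\mu$ along $\theta$ has density $u\mapsto\int_DW_n\,d\nu_{(\theta,u)}$. By Theorem \ref{main} and \eqref{layerW}, this converges to $Y_{(\theta,u)}$, uniformly in $(\theta,u)$. Since $W_n\,d\mu\to\widetilde\mu$ weakly, $\pi_\theta\widetilde\mu$ has density $Y_{(\theta,\cdot)}$ on $[-M,M]$ for every $\theta$. This density vanishes at $u=\pm M$, where the segments miss $D$, so its extension by zero is H\"older continuous on $\mathbb{R}$.
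\end{proof}

\begin{proof}[Proof of Corollary \ref{length}]
Take $\T=E=[0,T]$ with $\nu$ Lebesgue measure, $I_t=[0,t]$ and $f_t=f|_{I_t}$. Then (A1)--(A3) hold with $\alpha_1=\alpha$, $\alpha_2'=k=1$ and any $\alpha_2>0$, because $f_s=f_t$ on $I_s\cap I_t$. Since $m(\alpha,\gamma)>0$, condition \eqref{cond} holds for large $\alpha_2$. Now apply Theorem \ref{main} and Remark \ref{weak}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
N.~Berestycki and E.~Powell, {\it Gaussian Free Field and Liouville Quantum Gravity}, Cambridge Stud. Adv. Math. 220, Cambridge University Press; arXiv:2404.16642.

\bibitem{DS11}
B.~Duplantier and S.~Sheffield, Liouville quantum gravity and KPZ, {\it Invent. Math.} 185 (2011), 333--393.

\bibitem{FG92}
K.~J. Falconer and G.~R. Grimmett, On the geometry of random Cantor sets and fractal percolation, {\it J. Theoret. Probab.} 5 (1992), 465--485.

\bibitem{FJ19}
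K.~Falconer and X.~Jin, Exact dimensionality and projection properties of Gaussian multiplicative chaos measures, {\it Trans. Amer. Math. Soc.} 372 (2019), 2921--2957. Statement numbers refer to arXiv:1601.00556.

\bibitem{HMP10}
X.~Hu, J.~Miller and Y.~Peres, Thick points of the Gaussian free field, {\it Ann. Probab.} 38 (2010), 896--926.

\bibitem{Kah85}
J.-P. Kahane, Sur le chaos multiplicatif, {\it Ann. Sci. Math. Qu\'ebec} 9 (1985), 105--150.

\bibitem{LQT25}
Z.~Lin, Y.~Qiu and M.~Tan, Harmonic analysis of multiplicative chaos Part II: a unified approach to Fourier dimensions, arXiv:2505.03298.

\bibitem{Mar54}
J.~M. Marstrand, Some fundamental geometrical properties of plane sets of fractional dimensions, {\it Proc. London Math. Soc.} (3) 4 (1954), 257--302.

\bibitem{OV26}
M.-A. Orsoni and W.~Verreault, Fourier decay of Gaussian multiplicative chaos and boundary geometry, arXiv:2609.11761.

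\bibitem{PR16}
Y.~Peres and M.~Rams, Projections of the natural measure for percolation fractals, {\it Israel J. Math.} 214 (2016), 539--552.

\bibitem{Po92}
Ch.~Pommerenke, {\it Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{SS18}
P.~Shmerkin and V.~Suomala, Spatially independent martingales, intersections, and applications, {\it Mem. Amer. Math. Soc.} 251 (2018), no.~1195.

\end{thebibliography}

\end{document}
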